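\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathsf D}
\newcommand{\Dt}{\mathsf D_{\mathrm{tr}}}
\newcommand{\ml}{m_{\mathrm{list}}}
\newcommand{\mi}{m_{\mathrm{id}}}
\newcommand{\rd}[1]{\lfloor #1\rceil}
\newcommand{\St}{\mathrm{St}}

\title{Optimal Sample Complexity and List Size for\\ GLM Regression with Oblivious Corruptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

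\begin{document}
\maketitle

\begin{abstract}
We study distribution-independent regression from labels $y=g(w^*\cdot x)+\xi+\eps$. Here $g$ is monotone and Lipschitz, $\|x\|_2\le1$, $\|w^*\|_2\le R$, $\eps\sim\cN(0,\sigma^2)$, and $\xi$ is independent noise that vanishes with probability at least $\alpha$. Diakonikolas, Karmalkar, Park and Tzamos showed how to compute a polynomial-size list containing a hypothesis of error $\Delta$. Under an identifiability condition with parameter $\tau$, they reduce the list to one hypothesis.

We determine the dimension-free cost of both tasks and attain it in polynomial time. For the list problem, the sample complexity is $\Theta\big(\frac{R^2}{\alpha^2\Delta^2}(1+\frac{\sigma^2}{\Delta^2\log(1/\alpha)})\big)$, and the best list size with $n$ samples is $\Theta\big(\min\{\frac R\Delta,\frac1\alpha(1+\frac{\sigma}{\Delta\sqrt{\log n}})\}\big)$. One algorithm achieves both bounds. For identifiable instances with small $\tau$, the sample complexity of finding a single hypothesis is $\widetilde\Theta\big(\frac{R^2}{\alpha^2\tau^3}(1+\frac{\sigma^2}{\tau^2})\big)$. For fixed $\sigma>0$ the exponent of $1/\tau$ is therefore $5$. The earlier bounds placed it between $1$ and $8$.
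\end{abstract}

\section{Introduction}

A generalized linear model (GLM) applies a fixed activation to a linear function of the input. Linear functions, ReLUs and sigmoids are the standard examples. If labels are corrupted independently of the inputs, a GLM can be learned even when almost every label is corrupted. Diakonikolas, Karmalkar, Park and Tzamos~\cite{DKPT23a} established this in the following model.

\begin{definition}[GLM Regression with Oblivious Noise]
Let $g:\R\to\R$ be known, non-decreasing and $1$-Lipschitz. Let $\cB$ be the ball of radius $R$ in $\R^d$, and write $f_w(x)=g(w\cdot x)$. We observe independent samples $(x,y)$, where $x$ has an arbitrary distribution on the unit ball and
\[
y=f_{w^*}(x)+\xi+\eps,\qquad w^*\in\cB,\quad \Pr[\xi=0]\ge\alpha,\quad \eps\sim\cN(0,\sigma^2).
\]
The variables $x,\xi,\eps$ are independent, and $R,\alpha,\sigma$ are known. The \emph{excess loss} of $w$ is $\E|f_w(x)-f_{w^*}(x)|$.
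\end{definition}

A constant added to $f_{w^*}$ can be absorbed into $\xi$, so in general the learner must output a list. The main theorem of~\cite{DKPT23a} gives such a list, and a single hypothesis when the instance is identifiable. It leaves two questions open.
\begin{enumerate}
\item \textbf{The cost of a list.} How many samples and how many hypotheses are necessary? The list in~\cite{DKPT23a} grows cubically with $R/\alpha$.
\item \textbf{The cost of unique recovery.} How does the sample complexity depend on the identifiability parameter $\tau$? The known upper and lower bounds scale as $\tau^{-8}$ and $\tau^{-1}$.
\end{enumerate}
We answer the first question up to absolute constants and the second up to logarithmic factors.

\subsection{Our Results}

We use the identifiability condition of~\cite{DKPT23a}, with vectors ranging over the parameter set $\cB$.

\begin{definition}[Identifiability]\label{def:id}
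An instance is $(\Delta,\tau)$-identifiable if, whenever $u,v\in\cB$ have $\E|f_u-f_v|>\Delta$, we have $\Pr[|f_u(x)-f_v(x)-A|>\tau]>\tau$ for every $A\in\R$.
\end{definition}

The condition weakens as $\tau$ decreases or $\Delta$ increases. Throughout, $0<\Delta\le R$, $0<\tau\le\min(1,R)$ and $0<\delta\le1/3$. Define
\[
\kappa(t,L)=\frac1\alpha\max\Big\{1,\frac{\sigma}{t\sqrt L}\Big\},\qquad L_\alpha=\log(e/\alpha),
\]
\[
\ml=\frac{R^2}{\Delta^2}\,\kappa(\Delta,L_\alpha)^2,\qquad
\ell(n)=\min\Big\{\frac R\Delta,\ \kappa(\Delta,\log(en))\Big\},\qquad
\mi=\frac{R^2}{\tau^3}\,\kappa(\tau,1)^2 .
\]
Our first result shows that all three quantities are necessary. It applies to computationally unbounded algorithms that know the distribution of $x$ and succeed with probability $2/3$ for every $w^*$ and every admissible $\xi$.

\begin{theorem}[Lower Bounds]\label{thm:lower}
There are absolute constants $c,C>0$ such that the following hold for all $\alpha\le c$ and $\sigma\ge0$, in sufficiently large dimension.
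\begin{enumerate}
\item[(a)] Let $R\ge C\Delta$. Finding at most $\exp(cR^2/\Delta^2)$ vectors, one of which has excess loss at most $\Delta$, requires $\Omega(\ml)$ samples.
\item[(b)] With $n$ samples, a list containing such a vector must have size $\Omega(\ell(n))$.
\item[(c)] Let $R\ge C\tau$ and $\tau\log^2(R/\tau)\le c$. For some $(C\tau,\tau)$-identifiable choice of $g$ and of the distribution of $x$, finding a single vector of excess loss at most $R/1000$ requires $\Omega(\mi/\log^8\mi)$ samples.
\end{enumerate}
\end{theorem}

Our main result matches these bounds efficiently.

\begin{theorem}[Main Result]\label{thm:main}
There are algorithms with the following guarantees. Each succeeds with probability $1-\delta$ and runs in time polynomial in $d$ and its sample size.
\begin{enumerate}
\item[(a)] For any $n\ge\ml$, the first draws $O(n\log(1/\delta))$ samples. It returns $O(\ell(n))$ vectors in $\cB$, one of which has excess loss at most $\Delta$. It also returns one vector $\widehat w\in\cB$ with $\min_A\E|f_{w^*}-f_{\widehat w}-A|\le\Delta$.
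\item[(b)] On a $(\Delta,\tau)$-identifiable instance, the second draws $\widetilde O(\ml+\mi)$ samples and returns a single vector in $\cB$ of excess loss at most $2\Delta$. If $\tau\le\Delta$, the number of samples is $O(\mi\log(\mi/\delta))$.
\end{enumerate}
\end{theorem}

The table compares these results with Theorems 1.3 and 5.2 of~\cite{DKPT23a}. The earlier list size is the one computed in the proof there. The last row assumes the hypotheses of Theorem~\ref{thm:lower}(c) and $C\tau\le\Delta\le cR$.

\begin{center}\small
\begin{tabular}{llll}
\toprule
& Earlier upper bound & Earlier lower bound & This paper\\
\midrule
Samples for a list & $\widetilde O(R^2\kappa(\Delta,1)^2/\Delta^2)$ & & $\Theta(R^2\kappa(\Delta,L_\alpha)^2/\Delta^2)$\\
List size & $O(R^3\kappa(\Delta,1)^3/\Delta)$ & & $\Theta(\ell(n))$\\
Samples for one vector & $\widetilde O(R^2\kappa(\tau^2,1)^2/\tau^4)$ & $\Omega(\min(\sigma,1)/\tau)$ & $\widetilde\Theta(R^2\kappa(\tau,1)^2/\tau^3)$\\
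\bottomrule
\end{tabular}
\end{center}

In particular, $O(1/\alpha)$ hypotheses suffice when $\sigma=O(\Delta)$, however large $R$ is. The algorithm in (b) can also be run without knowing $\tau$ (Remark~\ref{rem:tau}). Our optimality claims concern constant $\delta$ and bounds that do not depend on $d$. We do not claim that (b) is optimal when $\Delta<C\tau$.

\subsection{Technical Overview}

\paragraph{A Sharper Direction of Improvement}
As in~\cite{DKPT23a}, we guess a quantile of the noise and run online gradient descent along a score of the residual. That paper uses the sign as its score, and the Gaussian noise blurs it over a width $\sigma$. We partly deconvolve the score, which reduces the width to $\sigma/\sqrt{L_\alpha}$. This raises the variance only if $\xi$ puts far more than $\alpha$ mass in some short interval, and such an interval provides a stronger signal.

\paragraph{Pruning up to a Translation}
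We compare two candidates on pairs of points over which their difference varies. Sorting the pairs into dyadic scales and taking a weighted vote finds the target up to a translation, with only a constant-factor loss in accuracy. Listing the possible translations is then a one-dimensional problem.

\paragraph{Duels between Learners}
To choose the translation,~\cite{DKPT23a} first learns to error about $\tau^2$ over the whole distribution. We instead let two conflicting candidates keep learning on the points where they currently disagree. Identifiability supplies such points at a cost of $O(1/\tau)$ samples each. On them, error $O(\tau)$ suffices to decide who is right. The correct learner reaches this error after $\widetilde O(R^2\kappa(\tau,1)^2/\tau^2)$ steps.

\paragraph{Lower Bounds}
We round Gaussian noise randomly to a lattice. This creates an atom while revealing almost nothing. For Theorem~\ref{thm:lower}(c) we construct an activation with two staircases whose levels interlace. The translation is then determined by a parity, which is spread over about $R^2/\tau^2$ unknown weights and is visible on only an $O(\tau)$ fraction of the inputs.

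\subsection{Prior Work}

\paragraph{GLM Regression}
Updates that omit the derivative of the activation are familiar from GLM-tron~\cite{KKSK11}. The sign-based update, the search over quantiles, and the idea of comparing residuals on two regions of disagreement come from~\cite{DKPT23a}. Lemma~\ref{lem:drift} is a version of their separating hyperplane lemma. We know of no later improvement to their main theorem.

\paragraph{The Oblivious Noise Model}
Most work treats linear regression under assumptions on the design or the noise~\cite{SBRJ19,dNS21,NWL22}. Later papers study stochastic optimization~\cite{DKPT23b}, statistical query lower bounds for Gaussian designs~\cite{DGKLP25}, and adaptive response contamination~\cite{DGKPX26}. Lattice Gaussian noise is also the hard instance in~\cite{DGKLP25}.

\paragraph{Deconvolution and Hypothesis Selection}
Deconvolution kernels~\cite{SC90} and corrected quantile losses~\cite{WSZ12} are established tools for measurement error. Fourier methods, and the resolution $\sigma/\sqrt{\log n}$, are known in location estimation under mean-shift contamination~\cite{KG24,DIKL26}. Our one-dimensional arguments follow that approach. We also draw on tournament selection~\cite{DL01}, on sampling where hypotheses disagree~\cite{SOS92}, and on moment matching~\cite{CL11}.

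\section{Preliminaries}

\paragraph{Basic Notation}
The letters $c,C$ denote positive absolute constants that may change between occurrences. We subtract $g(0)$ from the activation and the labels, so that $|f_w|\le R$ for $w\in\cB$. Put $f^*=f_{w^*}$ and $Z=\xi+\eps$. For independent inputs $x,x'$, define the pseudometrics
\[
\D(u,v)=\E|f_u(x)-f_v(x)|,\qquad \Dt(u,v)=\E|(f_u-f_v)(x)-(f_u-f_v)(x')|.
\]
Running time counts real arithmetic operations and evaluations of $g$. A gradient step always includes projection onto $\cB$.

\paragraph{Fourier Notation}
We write $\widehat p$ for the characteristic function of a density $p$. The Fej\'er density and its distribution function are
\[
K(t)=\frac{1-\cos t}{\pi t^2}=\frac1\pi\int_0^1(1-\omega)\cos(\omega t)\,d\omega,\qquad
\Phi(t)=\frac12+\frac1\pi\int_0^1(1-\omega)\frac{\sin(\omega t)}{\omega}\,d\omega .
\]
We have $\widehat K(\omega)=(1-|\omega|)_+$, $K(t)\le C/(1+t^2)$, and $K\ge c$ on $[-2,2]$. The variable $W$ has density $K$ and is independent of everything else.

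\paragraph{Basic Technical Facts}
The first fact is the standard Rademacher bound for linear functions combined with contraction~\cite{BM02}.

\begin{fact}\label{fact:unif}
With $n$ independent inputs (respectively, pairs of inputs), the empirical versions of $\E|f_u-f_v-a|$ and $\Dt(u,v)$ have error at most $CR\sqrt{\log(1/\delta)/n}$. This holds simultaneously for all $u,v\in\cB$ and $|a|\le2R$, with probability $1-\delta$.
\end{fact}

\begin{fact}[{\cite[Chapter 25]{SW86}; \cite{Pin94}}]\label{fact:conc}
Let $X_1,\dots,X_n$ be independent real random variables, not necessarily identically distributed.
\begin{enumerate}
\item[(a)] $\Pr\big[\sup_a|\frac1n\sum_i(\mathbf 1(X_i\le a)-\Pr[X_i\le a])|>t\big]\le Ce^{-cnt^2}$.
\item[(b)] If they are centered and $p\ge2$, then $\|\sum_iX_i\|_p\le C\sqrt p\,(\sum_i\E X_i^2)^{1/2}+Cp\,(\sum_i\E|X_i|^p)^{1/p}$.
\end{enumerate}
\end{fact}

The last fact is Poisson summation. Under its hypotheses all aliased terms vanish.

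\begin{fact}\label{fact:poisson}
Let $p$ be a continuous density with $p(t)=O(t^{-2})$ and with $\widehat p$ supported in $[-1,1]$. For $a\in\R$ and $0<b\le2$, the weights $bp(t)$ on $t\in a+b\Z$ form a probability distribution. Its characteristic function equals $\widehat p$ on $[-\pi/b,\pi/b]$.
\end{fact}

\section{Generating Candidates via Online Gradient Descent}

\subsection{A Deconvolved Direction of Improvement}

\begin{lemma}[Drift]\label{lem:drift}
Let $\psi$ be bounded and suppose that $F(t)=\E\psi(t-Z)$ is non-decreasing. Suppose that $|F(A\pm h)-F(A)|\ge q$ for both signs, and that $|\mu-F(A)|\le qh/(2R)$. Set
\[
H(w;x,y)=\big(\psi(A+f_w(x)-y)-\mu\big)x .
\]
Then every $w\in\cB$ satisfies $\E[H(w;x,y)\cdot(w-w^*)\mid x]\ge q\,(|f_w(x)-f^*(x)|-2h)$.
\end{lemma}
\begin{proof}
Let $t=f_w(x)-f^*(x)$ and $b=(w-w^*)\cdot x$. The expectation is $(F(A+t)-\mu)b$. Since $|b|\le2R$, replacing $\mu$ by $F(A)$ changes it by at most $qh$. The assumptions on $g$ give $tb\ge0$ and $|b|\ge|t|$. Hence $(F(A+t)-F(A))b\ge q|t|\,\mathbf 1(|t|\ge h)\ge q(|t|-h)$.
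\end{proof}

Only $F$ needs to be monotone, so we may use an oscillating $\psi$. For a scale $h>0$, define
\[
s=\max\Big\{h,\frac{4\sigma}{\sqrt{L_\alpha}}\Big\},\qquad
\kappa_h=\frac{s}{\alpha h},\qquad
\beta=\beta_h=\max_{a\in s\Z}\Pr[|\xi-a|\le s].
\]
Then $\kappa_h=\Theta(\kappa(h,L_\alpha))$ and $\beta\ge\alpha$. The algorithm does not know $\beta$. Every interval of length $s$ has mass at most $\beta$ under $\xi$, and hence under $Z$. For $h'\ge h$ we have $\kappa_{h'}\le\kappa_h$ and $\beta_{h'}\ge\beta_h/2$.

Put $\theta=\sigma^2/(2s^2)\le L_\alpha/32$. The \emph{score at scale $h$} is
\[
\psi(t)=\Phi(t/s)+\chi(t/s),\qquad
\chi(t)=\frac1\pi\int_0^1(1-\omega)\frac{e^{\theta\omega^2}-1}{\omega}\sin(\omega t)\,d\omega .
\]
The factor multiplying $\sin(\omega t)$ and its derivative are both $O(e^{2\theta})$. One integration by parts therefore gives
\begin{equation}\label{eq:env}
|\chi(t)|\le\frac M{1+|t|},\qquad M=C\alpha^{-1/16},
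\end{equation}
and we may take $M^2\ge\max(1,2\theta)$. Since $\E\sin(\omega(t-\eps/s))=e^{-\theta\omega^2}\sin(\omega t)$, we have
\[
F(t):=\E\psi(t-Z)=\E\,\Phi((t-\xi)/s).
\]
Thus $F$ is a distribution function. The next lemma is proved in Appendix~\ref{app:score}.

\begin{lemma}[Properties of the Score]\label{lem:score}\leavevmode
\begin{enumerate}
\item[(a)] We have $0\le F'\le C\beta/s$. For every $A$, we have $F'\ge c\Pr[|\xi-A|\le s]/s$ on $[A-s,A+s]$.
\item[(b)] There are $\nu\in\{1,M\}$ and $A\in s\Z$ with $|A|\le2R+Cs\beta/\alpha$ such that $F'\ge c\nu\alpha/s$ on $[A-s,A+s]$, and $\E\psi(A+t-Z)^2\le C\nu^2$ for all $|t|\le2R$.
\item[(c)] Fix $\eta\in(0,1)$ and $b_1,\dots,b_n\in\R$, and let $Z_i$ be independent copies of $Z$. Then, for some $c_\eta>0$ depending only on $\eta$,
\[
\Pr\Big[\sup_{a\in s\Z}\Big|\frac1n\sum_i\big(\psi(a+b_i-Z_i)-F(a+b_i)\big)\Big|>\frac{\eta\beta h}{s}\Big]
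\le C\exp\Big(-\frac{c_\eta n\beta}{\alpha\kappa_h^2}\Big).
\]
\end{enumerate}
\end{lemma}

The factor $\beta/\alpha$ in the last exponent lets us take union bounds without losing a logarithm.

Our algorithms need kernel values, and suprema over $s\Z$ of empirical averages of $\psi$, only to inverse-polynomial accuracy. By~\eqref{eq:env}, $|\psi(t)-\mathbf 1(t>0)|\le CMs/|t|$. Numerical integration, together with a search over grid points within polynomially many steps of the data, therefore takes polynomial time. We absorb these numerical errors into the constants.

\subsection{Reduction to Online Gradient Descent}

\begin{lemma}[Candidates]\label{lem:cand}
Let $h\le R$ and $\rho=R/h$. From $O(\rho^2\kappa_h^2)$ samples we can efficiently compute $\cW\subset\cB$ such that, with probability at least $0.9$, we have $|\cW|\le C(\rho\beta_h/\alpha)^4$ and some $u\in\cW$ has $\D(u,w^*)\le60h$.
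\end{lemma}
\begin{proof}
Draw $n=C\kappa_h^2$ samples and set $F_n(a)=\frac1n\sum_i\psi(a-y_i)$. Apply Lemma~\ref{lem:score}(c) conditionally on the inputs, with a small constant $\eta$. With probability $0.95$, all $a\in s\Z$ satisfy
\[
F(a-R)-\eta\beta h/s\le F_n(a)\le F(a+R)+\eta\beta h/s .
\]
Let $R'=s\lceil1+R/s\rceil$ and $\beta'=C\sup_{a\in s\Z}(F_n(a+R')-F_n(a-R'))$. By Lemma~\ref{lem:score}(a),
\[
\beta\le\beta'\le C\rho\beta,\qquad |F_n(a)-F(a)|\le C\beta'R/s\quad(a\in s\Z).
\]

Enumerate the triples $(\nu,A,\mu)$ as follows. Take $\nu\in\{1,M\}$ and $A\in s\Z$ with $|A|\le2R+Cs\beta'/\alpha$. Take $\mu\in[0,1]$ within $C\beta'R/s$ of $F_n(A)$, on a grid of spacing $c\alpha h^2/(sR)$. There are $O(\rho\beta/\alpha)$ choices of $A$, and $O(\rho^3\beta/\alpha)$ choices of $\mu$ for each.

For each triple, start from $w_1=0$ and take $T=C\rho^2\kappa_h^2$ gradient steps along $-H(w_t;x_t,y_t)$ with step size $R/(\nu\sqrt T)$. All triples share the same $T$ fresh samples. Put one uniformly random iterate of each run into $\cW$.

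By Lemma~\ref{lem:score}(b), one triple satisfies Lemma~\ref{lem:drift} with $q=c\nu/\kappa_h$ and has $\E\|H\|_2^2\le C\nu^2$. A projected step of size $\eta_t$ along $-H_t$ obeys
\begin{equation}\label{eq:ogd}
2\eta_tH_t\cdot(w_t-w^*)\le\|w_t-w^*\|_2^2-\|w_{t+1}-w^*\|_2^2+\eta_t^2\|H_t\|_2^2 .
\end{equation}
Summing and taking expectations for this triple gives
\[
\frac1T\sum_{t\le T}\E\,\D(w_t,w^*)\le2h+\frac{CR\nu}{q\sqrt T}\le3h .
\]
By Markov's inequality, its random iterate has loss at most $60h$ with probability $0.95$.
\end{proof}

\section{Pruning the Candidates}

\subsection{Comparing Two Candidates}

\begin{lemma}[Comparison at Scale $h$]\label{lem:compare}
Fix numbers $f_i^\pm,u_i^\pm,v_i^\pm$ for $i\le n$, with
\[
(u_i^+-v_i^+)-(u_i^--v_i^-)\ge h .
\]
Let $y_i^\pm=f_i^\pm+Z_i^\pm$ with independent copies $Z_i^\pm$ of $Z$. There is an efficient test that, given $u,v,y$, declares $u$ or $v$ the winner. For an absolute constant $c_0\in(0,1)$, if
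\[
\frac1n\sum_i\big(|u_i^+-f_i^+|+|u_i^--f_i^-|\big)\le c_0h,
\]
then $u$ wins with probability at least $1-C\exp(-cn\beta_h/(\alpha\kappa_h^2))$. The same holds for $v$.
\end{lemma}
\begin{proof}
Using the score at scale $h$, compute
\begin{align*}
U&=\sup_{a\in s\Z}\frac1n\sum_i\big[\psi(a+h+u_i^--y_i^-)-\psi(a+u_i^+-y_i^+)\big],\\
V&=\sup_{a\in s\Z}\frac1n\sum_i\big[\psi(a+h+v_i^+-y_i^+)-\psi(a+v_i^--y_i^-)\big].
\end{align*}
The larger statistic wins. Exchanging $u$ with $v$ and $+$ with $-$ exchanges $U$ and $V$, so it suffices to treat $u$.

Suppose first that $u=f$. Each term of $U$ has mean $F(a+h)-F(a)$. This is at least $c\beta h/s$ at the grid point that defines $\beta$. Each term of $V$ has mean
\[
F(a+h+v_i^+-u_i^+)-F(a+v_i^--u_i^-)\le0 .
\]
For general $f$, the averages of these means change by at most $Cc_0\beta h/s$, because $F'\le C\beta/s$. Choose $c_0$ and $\eta$ small and apply Lemma~\ref{lem:score}(c) to the four sums. This gives $U>V$ with the stated probability.
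\end{proof}

\subsection{Recovery up to a Translation}

\begin{lemma}[Tournament]\label{lem:tour}
Let $h\le R$ and $\rho=R/h$. From $O(\rho^2\kappa_h^2\log(1/\delta))$ samples we can efficiently compute $\cW\subset\cB$ and $\widehat w\in\cB$ such that, with probability $1-\delta$,
\[
\min_{u\in\cW}\D(u,w^*)\le60h,\qquad \Dt(\widehat w,w^*)\le Ch .
\]
\end{lemma}
\begin{proof}
Take $\cW$ from Lemma~\ref{lem:cand} and draw $n=C'\rho^2\kappa_h^2$ fresh pairs of samples, with $C'$ large. For two candidates $u,v$, order each pair so that its \emph{gap}
\[
e_i=(f_u-f_v)(x_i^+)-(f_u-f_v)(x_i^-)
\]
lies in $[0,4R]$. For $j\ge0$ let $I_j=\{i:2^jh\le e_i<2^{j+1}h\}$. Run Lemma~\ref{lem:compare} at scale $2^jh$ on each nonempty $I_j$, and award $\sum_{i\in I_j}e_i$ votes to the winner. If $\sum_ie_i>2C_1nh$, for a constant $C_1$ fixed below, then a candidate with more than $\frac12\sum_ie_i$ votes \emph{defeats} the other. Output any undefeated candidate, or $0$ if there is none.

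Assume that Lemma~\ref{lem:cand} succeeds, and let $u$ be its good candidate. Condition on inputs for which Fact~\ref{fact:unif} holds with error $h$. Then the total error of $f_u$ on the $2n$ inputs is at most $122nh$.

Call $I_j$ \emph{regular} if $|I_j|\ge n/\rho$ and the average error of $u$ per pair in $I_j$ is at most $c_02^jh$. Put $Y=\rho\beta_h/\alpha\ge1$. The probability that $u$ loses a given regular group is at most $Ce^{-cC'Y}$. Over all opponents there are at most $CY^5$ groups. So $u$ wins every regular group with probability $0.99$.

The gaps outside regular groups are of three kinds.
\begin{itemize}
\item Gaps below $h$ sum to at most $nh$.
\item Groups with fewer than $n/\rho$ pairs contribute at most $(n/\rho)\sum_{j:\,2^jh\le4R}2^{j+1}h\le16nh$.
\item Groups with average error above $c_02^jh$ contribute at most $(2/c_0)\cdot122nh$.
\end{itemize}
Let $C_1=17+244/c_0$. Then $u$ defeats every $v$ with $\frac1n\sum_ie_i>2C_1h$, and $u$ is never defeated. The average gap is the empirical value of $\Dt(u,v)$. Hence every undefeated $v$ has $\Dt(u,v)\le(2C_1+1)h$. Also $\Dt(u,w^*)\le120h$.

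This procedure succeeds with probability at least $0.8$. Repeat it $O(\log(1/\delta))$ times, so that a majority of the runs succeed, and take the union of the lists. Estimate $\Dt$ to accuracy $h$ by Fact~\ref{fact:unif}, and choose an output that is within $Ch$ of a majority of the outputs. Such an output exists and is within $O(h)$ of a successful one.
\end{proof}

\begin{lemma}[Listing the Translations]\label{lem:offset}
Let $V$ be independent of $\eps$, with $\Pr[|V-a^*|\le\Delta]\ge\alpha/2$ for some $|a^*|\le2R$. Let $n\ge R^2/(\alpha\Delta)^2$. From $O(n\log(1/\delta))$ samples of $V+\eps$ we can efficiently find, with probability $1-\delta$, a set of $O(\ell(n))$ numbers in $[-2R,2R]$ with one member within $\Delta/8$ of $a^*$.
\end{lemma}
\begin{proof}
If $\ell(n)=R/\Delta$, output a grid. Otherwise $R/\Delta>1/\alpha$, and so $n\ge\alpha^{-4}$. Put
\[
b=\max\Big\{\Delta,\frac{2\sigma}{\sqrt{\log(en)}}\Big\},\qquad
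K^\sharp(t)=\frac1\pi\int_0^1(1-\omega)e^{\sigma^2\omega^2/(2b^2)}\cos(\omega t)\,d\omega .
\]
Then $|K^\sharp|\le(en)^{1/8}$, and for $j\in\Z$,
\[
p_j:=\E K^\sharp((V+\eps)/b-j)=\E K(V/b-j).
\]
The $p_j$ are nonnegative and sum to $1$ by Fact~\ref{fact:poisson}. The integer $j$ nearest to $a^*/b$ has $p_j\ge3c\alpha$ for some constant $c$.

Estimate the $O(n)$ values $p_j$ with $|j|\le2R/b+1$ by sample means. By Hoeffding's inequality, each estimate has error above $c\alpha$ with probability at most $2\exp(-Cn^{1/4}\log(1/\delta))$, which allows a union bound. Keep the indices whose estimate is at least $2c\alpha$. There are $O(1/\alpha)$ of them. For each, output a $\Delta/8$-net of $[(j-1)b,(j+1)b]\cap[-2R,2R]$. The total size is $O(b/(\alpha\Delta))=O(\ell(n))$.
\end{proof}

\subsection{Duels between Learners}

Put $h_1=\Delta/20$ and $h_2=c_0\tau/10$. In this subsection we are given a list $\mathcal L\subset\cB$ containing a vector of excess loss at most $h_1$. We are also given an empirical version $\widehat\D$ of $\D$ with uniform error at most $h_1$.

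For gradient steps we now use $\psi=\mathrm{sign}$ and $A=0$. The function $F(t)=\E\,\mathrm{sign}(t-Z)$ satisfies
\[
|F(\pm h_i)-F(0)|\ge\alpha\Pr[|\eps|<h_i]\ge q_i:=c/\kappa(h_i,1)\qquad(i=1,2).
\]
A \emph{player} is a pair $(z,\mu)$. Its \emph{center} $z$ lies in $\mathcal L$, and $\mu$ lies on a grid in $[-1,1]$ of spacing $\min_iq_ih_i/(2R)$. Fix one \emph{honest} player, whose center has loss at most $h_1$ and whose $\mu$ is closest to $F(0)$. For this player, Lemma~\ref{lem:drift} applies with both $(h_1,q_1)$ and $(h_2,q_2)$.

Let $N$ be the number of players. For constants $1\ll C_2\ll C_3$, set
\[
\Lambda=\log(N/\delta),\qquad T=C_2\Lambda\Big(\frac R{q_2h_2}\Big)^2,\qquad S=C_3\Lambda\Big(\frac R{q_1h_1}\Big)^2 .
\]

\paragraph{Algorithm (Duel)}
Two players with centers $z,z'$ start at $u=z$ and $v=z'$. Each computes $H$ with its own $\mu$. They play $T$ rounds as follows.
\begin{enumerate}
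\item While $\widehat\D(u,z)>5h_1$, the first player makes a \emph{correction}: a gradient step of size $R/\sqrt S$ on a fresh sample. The second player does the same with $v$ and $z'$. A player loses immediately upon making its $S$th correction of the duel.
\item Draw fresh pairs of samples until two pairs satisfy $|(f_u-f_v)(x)-(f_u-f_v)(x')|>\tau$.
\item Store the first pair, ordered so that its gap is positive, together with both players' current predictions on it.
\item Each player takes a gradient step of size $R/\sqrt T$, using the sum of its two vectors $H$ on the second pair.
\end{enumerate}
The winner is then chosen by Lemma~\ref{lem:compare} at scale $\tau$ on the stored pairs. A duel that needs more than $2S+10T/\tau$ samples is abandoned and has no winner.

\medskip
Every two players with $\widehat\D(z,z')>31h_1$ play a duel. Each duel reads the same fresh sample sequence from its beginning.

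\begin{lemma}[Duels]\label{lem:duel}
With probability $1-\delta$, every player that wins all its duels has a center of excess loss at most $2\Delta$. On a $(\Delta,\tau)$-identifiable instance, such a player also exists.
\end{lemma}
\begin{proof}
Fix a duel involving the honest player, and let $u$ denote its iterate. We first show that it does not lose. For this we may ignore the sample limit. If the event in Step 2 ever has probability zero, the duel never ends and there is nothing to prove.

At a correction, $\D(u,w^*)\ge3h_1$. So the conditional mean of $H\cdot(u-w^*)$ is at least $q_1h_1$. In round $t$, let $E_t$ be the mean of $|f_u-f^*|(x)+|f_u-f^*|(x')$ for an accepted pair, conditioned on the history before Step 2. Acceptance depends only on the inputs. By Lemma~\ref{lem:drift}, the drift in Step 4 is therefore at least $q_2(E_t-4h_2)$.

The step sizes are predictable and their squares sum to at most $2R^2$. The update vectors have norm at most $4$. By~\eqref{eq:ogd}, the sum of the terms $H\cdot(u-w^*)$, weighted by step size, never exceeds $CR^2$. By the maximal Azuma inequality, this sum always stays within $CR^2\sqrt\Lambda$ of the sum of its conditional means, except with probability $\delta/(4N)$. So after $S'\le S$ corrections and $T'\le T$ rounds,
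\[
\frac{S'q_1h_1}{\sqrt S}+\frac{q_2}{\sqrt T}\sum_{t\le T'}(E_t-4h_2)\le CR\sqrt\Lambda .
\]
Substituting the values of $S$ and $T$ gives
\[
\sqrt{C_3}\,\frac{S'}S+\frac{\sqrt{C_2}}{Th_2}\sum_{t\le T'}E_t\le C+4\sqrt{C_2},
\]
where $C$ does not depend on $C_2$ or $C_3$. For $C_2\ge C^2$ and $C_3>25C_2$, it follows that $S'<S$ and $\sum_tE_t\le5Th_2$. In particular the honest player does not lose in Step 1.

Its error on the stored pair of round $t$ also has conditional mean $E_t$, and is at most $4R$. By Azuma's inequality, except with probability $\delta/(4N)$, its total error on the stored pairs is at most
\[
5Th_2+CR\sqrt{T\Lambda}\le6Th_2\le c_0\tau T .
\]
The stored labels are not used before the final test. Conditionally on the stored inputs and predictions, their noise terms are therefore independent copies of $Z$. Since $T\ge C\Lambda\kappa_\tau^2$, Lemma~\ref{lem:compare} shows that the honest player wins the test except with probability $\delta/(4N)$.

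Now suppose that the instance is identifiable. Whenever Step 2 is reached,
\[
\D(u,v)>31h_1-5h_1-5h_1-h_1=\Delta .
\]
Apply Definition~\ref{def:id} conditionally on $x'$, with $A=(f_u-f_v)(x')$. Each pair is accepted with probability more than $\tau$. By a Chernoff bound, the duel is abandoned with probability at most $e^{-cT}\le\delta/(4N)$.

Take a union bound over the honest player's opponents. It loses no duel, and under identifiability it wins all of them. Any other player that wins all its duels did not meet the honest player. Its center thus has excess loss at most $31h_1+h_1+h_1<2\Delta$.
\end{proof}

\section{Main Results}

\subsection{Necessity of the Sample Size and the List Size}

Let $\rd t_s$ be the random point of $s\Z$ that equals $js$ with probability $K(j-t/s)$. These probabilities sum to $1$ by Fact~\ref{fact:poisson}. The next lemma is proved in Appendix~\ref{app:round}.

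\begin{lemma}[Rounded Gaussian Noise]\label{lem:round}
There is an absolute constant $c_1>0$ with the following property. Let $\alpha\le c_1$, $s>0$, $\Sigma=c_1s/\alpha$ and $G\sim\cN(0,\Sigma^2)$.
\begin{enumerate}
\item[(a)] If $b\in s\Z$, then $b+\rd t_s$ and $\rd{b+t}_s$ have the same law.
\item[(b)] If $|t|\le\Sigma$, then $\Pr[\rd{G-t}_s=0]\ge2\alpha$.
\item[(c)] For every $t$, the laws of $\rd t_s+\eps$ and $t+sW+\eps$ are within total variation $Ce^{-\sigma^2/s^2}$.
\item[(d)] Let $s=\max\{h,\sigma/(2\sqrt{L_\alpha})\}$ and $Z=\rd G_s+\eps$. The squared Hellinger distance between $Z$ and $Z+h$ is at most $C\alpha^2h^2/s^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $g$ be the identity, $h=8\Delta$ and $k=\lfloor R^2/h^2\rfloor$. Take $x$ uniform on the standard basis of $\R^k$, and $w^*$ uniform on $\{0,h\}^k$. Use the noise of Lemma~\ref{lem:round}(d).

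The mutual information between $w^*$ and one sample is the Jensen--Shannon divergence between $Z$ and $Z+h$. For densities $p,p_1$, this divergence is at most $\frac12\int(p-p_1)^2/(p+p_1)\le\int(\sqrt p-\sqrt{p_1})^2$. The samples are independent given $w^*$, so $m$ samples carry information $I\le Cm/\kappa(\Delta,L_\alpha)^2$.

If a vector has excess loss at most $\Delta$, rounding it to $\{0,h\}^k$ recovers all but $k/4$ coordinates of $w^*$. A fixed vector does this with probability at most $e^{-k/8}$. So a fixed list of at most $e^{k/16}$ vectors succeeds with probability at most $e^{-k/16}$. Fano's inequality gives $\frac23\cdot\frac k{16}\le I+\log2$. Hence $m=\Omega(\ml)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $g$ be the identity, $x\equiv1$ and $s=\max\{3\Delta,\sigma/\sqrt{C\log(en)}\}$. For each $w^*\in3\Delta\Z\cap[0,\min(R,\Sigma)]$, use $\xi=\rd{G-w^*}_s$. This noise is admissible by Lemma~\ref{lem:round}(b).

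If $s=3\Delta$, the law of $y$ does not depend on $w^*$, by part (a) of that lemma. Otherwise, by part (c), the $n$ labels are within total variation $0.1$ of $n$ independent copies of $G+sW+\eps$. In both cases there is one reference law under which the list covers each $w^*$ with probability at least $1/2$. A vector covers at most one $w^*$. The list size is therefore at least $\min(R,\Sigma)/(6\Delta)=\Omega(\ell(n))$.
\end{proof}

\subsection{Necessity of the Sample Size for Unique Recovery}

We now prove Theorem~\ref{thm:lower}(c). It is convenient to use a $10$-Lipschitz activation, inputs of norm at most $8$, and the parameter ball of radius $R/80$. Replacing $(g,x,w)$ by $(g(\cdot/10),x/8,80w)$ restores the original normalization without changing any label.

Let $h=C_0\tau$, for an absolute constant $C_0$ fixed in Claim~\ref{cl:id}. Choose $\lambda\in h\Z\cap[R/2000,R/1000]$, so that the parameter radius lies in $[12\lambda,25\lambda]$. Choose an odd $r=\Theta(\log(R/\tau))$ and put $k=\lfloor c\lambda^2/(r^4h^2)\rfloor$, with $r$ large enough that $rk2^{-r}\le0.01$. Since $R\ge C\tau$, both $k$ and $\lambda/h$ exceed any constant we need.

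\paragraph{The Activation}
Let
\[
\gamma(t)=\min\{t,\ 5+3t/8,\ 9+t/8\},\qquad \bar g(t)=\lambda\gamma(t/\lambda).
\]
For $t\in[2\lambda,8\lambda]$ we have $\bar g(t)=t$ and $\bar g(8t)=9\lambda+t$.

Let $\St$ be the continuous staircase that equals $2jh$ on each \emph{plateau} $|t-2jh|\le0.9h$, $j\in\Z$, and is linear between plateaus. It is $10$-Lipschitz and fixes $h\Z$. It also satisfies $\St(t+2h)=\St(t)+2h$. On the two \emph{zones} $[5\lambda,7\lambda]$ and $[40\lambda,56\lambda]$, define $g$ by
\[
g(t)=\St(t),\qquad g(8t)=9\lambda+h+\St(t-h)\qquad(5\lambda\le t\le7\lambda).
\]
Elsewhere let $g=\bar g$. Then $g$ is non-decreasing and $10$-Lipschitz, and $|g-\bar g|\le h$.

\paragraph{The Inputs}
Inputs lie in $\R\times\R^{r\times k}$. With probability $1-4\tau$, the input is an \emph{anchor} $(a,0)$ with $a$ uniform on $\{2,4,8\}$. Otherwise it is a \emph{probe} $(a,b)$. Here $a$ is uniform on $[5.5,6.5]$. Independently, $b$ selects one uniform entry in each of the $r$ rows; it equals $r^{-1/2}$ on these entries and $0$ elsewhere. Thus $\|b\|_2=1$. By Cauchy--Schwarz, $\E(z\cdot b)^2\le\|z\|_2^2/k$ for every $z$.

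\begin{claim}\label{cl:id}
This instance is $(C\tau,\tau)$-identifiable.
\end{claim}
\begin{proof}
Consider the curve $\Gamma(t)=(\gamma(4t)-\gamma(2t),\ \gamma(8t)-\gamma(4t))$. It equals $(2t,4t)$ for $t\le1$ and $(t/4,t/2)$ for $t\ge8$. In between it is piecewise linear, with vertices $(2,4),(4,3),(3,2),(2,4)$ at $t=1,2,4,8$. So it follows a line and makes one triangular loop that touches the line only at $(2,4)$.

Two pieces that meet do so at an endpoint and at a nonzero angle. The only pairs that do not meet consist of the middle side of the triangle and one of the rays, and these are at positive distance. It follows that
\begin{equation}\label{eq:loop}
\|\Gamma(t)-\Gamma(t')\|_\infty\ge c\min\{t'-t,\ |t-1|+|t'-8|\}\qquad(t\le t').
\end{equation}

Let $u=(t,z)$ and $v=(t',z')$ be in the parameter ball, with $t\le t'$. Suppose that $\Pr[|f_v-f_u-A|>\tau]\le\tau$ for some $A$. We must show that $\D(u,v)\le C\tau$.

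Each anchor has mass above $\tau$, so $|f_v-f_u-A|\le\tau$ at all three. Hence $\lambda\|\Gamma(t/\lambda)-\Gamma(t'/\lambda)\|_\infty\le2\tau+4h$. By~\eqref{eq:loop}, either $t'-t\le Ch$ or $|t-\lambda|+|t'-8\lambda|\le Ch$. In the first case,
\[
\D(u,v)\le80(t'-t)+40\tau\|z-z'\|_2/\sqrt k\le Ch(1+\tau r^2)\le C\tau .
\]

We show that the second case is impossible. In that case the arguments of $g$ at the anchors lie outside the zones, so the error term $4h$ disappears. Then~\eqref{eq:loop} gives $|t-\lambda|+|t'-8\lambda|\le C\tau$. Consequently $|A-9\lambda|\le C'\tau$, where $C'$ depends only on $\gamma$. Fix $C_0=C'+2$.

By Chebyshev's inequality, with probability at least $0.9$ over $b$, both $|z\cdot b|$ and $|z'\cdot b|$ are at most $\lambda/4$. For such $b$, the arguments $at+z\cdot b$ and $at'+z'\cdot b$ lie in the lower and upper zone respectively. As $a$ varies, each is uniform on an interval that spans many periods. Each therefore lies on a plateau with probability at least $0.85$.

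When both do, $f_v-f_u\in9\lambda+h+2h\Z$, and so $|f_v-f_u-A|\ge h-C'\tau>\tau$. This event has probability at least $4\tau\cdot0.9\cdot0.7>\tau$, a contradiction.
\end{proof}

\paragraph{Two Indistinguishable Families}
Under hypothesis $\iota\in\{0,1\}$ we draw an integer array $J\in\Z^{r\times k}$, whose law is specified below. Write $J(x)$ for the sum of the entries selected by a probe $x$, and put $J(x)=0$ at anchors. The entries will have second moments $O(r^2)$, and every probe will satisfy $J(x)\equiv\iota\pmod2$. Set
\[
z=h\sqrt r\,J,\qquad w^*=8^\iota(\lambda,z),\qquad \xi=\xi_0+9\lambda(B-\iota),
\]
where $B$ is an independent fair bit and $\Pr[\xi_0=0]\ge2\alpha$. This noise is admissible.

By the choice of $k$ and Markov's inequality, $\|z\|_2\le\lambda/2$ with probability $0.99$. On this event $w^*$ is in the parameter ball and the argument of $g$ at every probe lies in the appropriate zone. The parity of $J(x)$ and the periodicity of $\St$ then give
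\[
f^*(x)=9\lambda\iota+f_0(x)+hJ(x),
\]
where $f_0(x)=a\lambda$ at anchors and $f_0(x)=\St(a\lambda)$ at probes. Therefore
\begin{equation}\label{eq:labels}
y=f_0(x)+9\lambda B+hJ(x)+\xi_0+\eps .
\end{equation}
The two families differ by $9\lambda$ at the anchors. A vector of excess loss at most $R/1000\le2\lambda$ thus reveals $\iota$.

Put $\Lambda=\log\mi$, so that $r\le C\Lambda$. It remains to show that, for $m\le c\,\mi/\Lambda^8$, the two laws of $m$ samples from~\eqref{eq:labels} are within total variation $0.1$. This rules out success probability $2/3-0.01$ under both hypotheses.

\medskip\noindent\emph{Case 1: $\kappa(\tau,1)\ge C\Lambda^2$.}
Let $s=\max\{h,\sigma/\sqrt{C\Lambda}\}$ and $\xi_0=\rd G_s$. The entries in the first row of $J$ are independent $\mathrm{Bin}(r,1/2)$ variables conditioned to have parity $\iota$. The other rows are zero.

Apply Lemma~\ref{lem:round}(a) if $s=h$, and Lemma~\ref{lem:round}(c) otherwise. Up to total variation $0.01$, the sample can be generated from observations $(x,hJ(x)+G)$ without knowing $\iota$. It suffices to treat these observations.

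Put $n_0=\Sigma^2/(2rh)^2$. Then $n_0\ge c\kappa(\tau,1)^2/\Lambda^3\ge r$ and $kn_0/\tau\ge c\,\mi/\Lambda^7$. So each entry is selected at most $n_0/6$ times in expectation. By a Chernoff bound, no entry of the first row is selected more than $n_0$ times, except with probability $k2^{-n_0}\le0.01$.

Condition on such inputs. After rescaling, the sufficient statistic for one entry is $X_\iota+\cN(0,1)$, where $X_\iota\in[0,1/2]$ is a fixed multiple of that entry. The moments of $X_0$ and $X_1$ of order below $r$ agree, because $\sum_j(-1)^j\binom rj j^i=0$ for $i<r$. Expand the likelihood ratios against $\cN(0,1)$ in Hermite polynomials. By Cauchy--Schwarz, the total variation is at most
\[
\frac12\Big(\sum_{j\ge r}\frac{(\E X_0^j-\E X_1^j)^2}{j!}\Big)^{1/2}\le2^{-r}.
\]
Summing over the $k$ independent entries adds at most $0.01$.

\medskip\noindent\emph{Case 2: $\kappa(\tau,1)<C\Lambda^2$.}
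Let $\xi_0=\rd0_h$, which vanishes with probability $1/(2\pi)\ge2\alpha$. Let $K_r$ be the density proportional to $K(t/(2r))^2$. Then $\widehat K_r$ is supported in $[-1/r,1/r]$, and $K_r(t)\le Cr^{-1}\min\{1,(r/t)^4\}$. Draw all entries of $J$ independently from $\iota+2\Z$ with weights $2K_r$. Their second moments are $O(r^2)$, and $J(x)$ has parity $\iota$ because $r$ is odd. By Fact~\ref{fact:poisson}, the characteristic function $\varphi_\iota$ of an entry equals $\widehat K_r$ on $[-1,1]$.

In this case $k/\tau\ge c\,\mi/\Lambda^8$. So the expected number of probes is at most $k/200$, and with probability $0.99$ there are at most $k/2$. Given this, a probe shares all its entries with other probes with probability at most $2^{-r}$. An entry is selected more than $r$ times with probability at most $2^{-r}$. Hence, with probability at least $0.9$, every probe has a private entry and no entry is selected more than $r$ times.

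Condition on such inputs, and consider the integer vector $(J(x_t)+\xi_{0,t}/h)_t$ indexed by the probes. At frequencies $\omega_t\in[-\pi,\pi]$, its characteristic function is
\[
\prod_t\widehat K(\omega_t)\ \prod_{\text{entries }e}\varphi_\iota\Big(\sum_{t\text{ selects }e}\omega_t\Big).
\]
The first product vanishes unless all $|\omega_t|\le1$. The private entries then make the second product vanish unless all $|\omega_t|\le1/r$. At the remaining frequencies every argument of $\varphi_\iota$ lies in $[-1,1]$, where $\varphi_0=\varphi_1$. The two conditional laws are therefore identical. This completes the proof of Theorem~\ref{thm:lower}.\qed

\subsection{The Main Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We split the failure probability equally among the steps below.

(a) Apply Lemma~\ref{lem:tour} with $h=c\Delta$, using $O(\ml\log(1/\delta))$ samples. For small $c$, some $u\in\cW$ has excess loss at most $\Delta/4$, and $\Dt(\widehat w,w^*)\le\Delta/8$. Let $a^*=\E[f^*-f_{\widehat w}]$. By Jensen's inequality,
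\[
\E|f^*-f_{\widehat w}-a^*|\le\Delta/8,
\]
which proves the claim about $\widehat w$.

A fresh residual $y-f_{\widehat w}(x)$ has the form $V+\eps$, where $V=f^*(x)-f_{\widehat w}(x)+\xi$. By Markov's inequality and independence, $\Pr[|V-a^*|\le\Delta]\ge\alpha/2$. Lemma~\ref{lem:offset} gives $O(\ell(n))$ offsets. For each offset $a$, output the vector $w_a\in\cW$ that minimizes the empirical value of $\E|f_w-f_{\widehat w}-a|$. By Fact~\ref{fact:unif}, these values can be estimated to accuracy $\Delta/16$ within the sample budget.

One offset satisfies $\E|f^*-f_{\widehat w}-a|\le\Delta/4$. For this offset, $u$ has true value at most $\Delta/2$, so $w_a$ has true value at most $5\Delta/8$. Hence $\D(w_a,w^*)\le7\Delta/8$.

(b) Obtain $\mathcal L$ from part (a) at accuracy $\Delta/20$, and obtain $\widehat\D$ from Fact~\ref{fact:unif}. Run the duels and return the center of a player that wins all of its duels. Correctness is Lemma~\ref{lem:duel}. The number of players is polynomial in $\ml+\mi$. The duels share their samples, so the total number of samples is
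\[
O\Big(\Big(\frac{R^2\kappa(\Delta,1)^2}{\Delta^2}+\mi\Big)\log\frac{\ml+\mi}\delta\Big).
\]
The first term in the parentheses is at most $L_\alpha\ml$. When $\tau\le\Delta$, both this term and $\ml$ are at most $\mi$.
\end{proof}

\begin{remark}\label{rem:tau}
The first conclusion of Lemma~\ref{lem:duel} does not use identifiability. We may therefore try $\tau_j=2^{-j}\min(1,R)$ with failure probability $\delta/(2j^2)$ for $j=1,2,\dots$, and stop when some player wins all its duels. With probability $1-\delta$, any answer has excess loss at most $2\Delta$. On a $(\Delta,\tau)$-identifiable instance the search stops once $\tau_j\le\tau$, if not earlier, after $\widetilde O(\ml+\mi)$ samples.
\end{remark}

\appendix

\section{Slope, Variance and Concentration of the Score}\label{app:score}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
(a) We have $F'(t)=s^{-1}\E K((t-\xi)/s)$. For the upper bound, sum the bound $K(u)\le C/(1+u^2)$ over intervals of length $s$. For the lower bound, use $K\ge c$ on $[-2,2]$.

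(b) Let $X=2R+2M^2s$. Suppose first that some $A\in s\Z\cap[-X,X]$ has $\Pr[|\xi-A|\le s]\ge M^{-2}$. Take this $A$ and $\nu=M$. Since $M^4\le C/\alpha$, we have $M^{-2}\ge cM\alpha$ and $\beta/\alpha\ge cM^2$. These give the slope bound and the bound on $|A|$. The second moment bound holds because $|\psi|\le2M$.

Otherwise take $A=0$ and $\nu=1$. The slope bound follows from (a). To bound $\E\chi((t-Z)/s)^2$ for $|t|\le2R$, consider three events.
\begin{itemize}
\item Restricted to $|\xi|\le X$, the law of $\xi$ gives mass $O(M^{-2})$ to each interval of length $s$. Conditioning on $\eps$ and using~\eqref{eq:env}, this event contributes $O(1)$.
\item If $|\xi|>X$ and $|\eps|\le M^2s$, then $|t-Z|\ge M^2s$, so $|\chi|\le1$.
\item The event $|\eps|>M^2s$ has probability at most $2\theta/M^4\le M^{-2}$, so it contributes at most $1$.
\end{itemize}
Since $0\le\Phi\le1$, this proves (b).

(c) We bound the two parts of $\psi$ separately, each to accuracy $\eta\beta h/(2s)$. First,
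\[
\Phi((a+b_i-Z_i)/s)=\E_W\mathbf 1(Z_i-b_i\le a-sW).
\]
By Fact~\ref{fact:conc}(a), this part fails with probability at most $C\exp(-cn\eta^2\beta^2h^2/s^2)$. This suffices, because $\beta^2h^2/s^2\ge\alpha\beta h^2/s^2=\beta/(\alpha\kappa_h^2)$.

Next let $\chi_{i,a}=\chi((a+b_i-Z_i)/s)$. Let $Y_a$ be the centered average of these variables over $i$, and put $v_a=\frac1n\sum_i\E\chi_{i,a}^2$. Set $p=c_\eta n\alpha\beta h^2/s^2\le n$. We may assume that $p\ge4$, since the claim is otherwise trivial. By~\eqref{eq:env},
\[
v_a\le CM^2\beta,\qquad \sum_{a\in s\Z}v_a\le CM^2,\qquad \sum_{a\in s\Z}|\chi_{i,a}|^p\le CM^p .
\]
Apply Fact~\ref{fact:conc}(b) to each $Y_a$ and sum the $p$th moments over $a$. This gives
\begin{align*}
\Big\|\sup_{a\in s\Z}|Y_a|\Big\|_p
&\le CM\big(\beta^{1/2-1/p}(p/n)^{1/2}+p\,n^{1/p-1}\big)\\
&\le CM\big(\beta^{1/4}(p/n)^{1/2}+(p/n)^{3/4}\big)
\le C\sqrt{c_\eta}\,M\alpha^{1/4}\,\frac{\beta h}s .
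\end{align*}
The last step uses $\alpha\le\beta\le1$ and $h\le s$. Since $M\alpha^{1/4}\le C$, a small $c_\eta$ makes the right side at most $\eta\beta h/(2es)$. Markov's inequality bounds the failure probability by $e^{-p}$.
\end{proof}

\section{Proofs for the Rounded Noise}\label{app:round}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Part (a) is immediate from the definition.

(b) Since $\Sigma\ge s$ and $|t|\le\Sigma$, we have $\Pr[|G-t|\le s]\ge cs/\Sigma=c\alpha/c_1$. On this event the rounding is $0$ with probability at least an absolute constant. Take $c_1$ small.

(c) Rescale so that $s=1$. We may assume that $\sigma\ge1$. By Fact~\ref{fact:poisson}, the characteristic functions of $\rd t_1$ and $t+W$ agree on $[-\pi,\pi]$. After adding $\eps$, Fourier inversion shows that the two densities differ everywhere by at most
\[
C\int_\pi^\infty e^{-\sigma^2\omega^2/2}\,d\omega\le Ce^{-4\sigma^2}.
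\]
Both laws put mass at most $C\sigma/X$ outside $[t-X,t+X]$. Taking $X=e^{2\sigma^2}$ bounds the total variation by $C\sigma e^{-2\sigma^2}\le Ce^{-\sigma^2}$.

(d) If $s=h$, then part (a) and data processing bound the squared Hellinger distance by that between $G$ and $G+h$. The latter is $O(h^2/\Sigma^2)$.

Otherwise $s=\sigma/(2\sqrt{L_\alpha})\le\sigma$. Let $p$ and $p_0$ be the densities of $Z$ and $G+sW+\eps$, and put $\zeta=\sqrt p-\sqrt{p_0}$. Part (c) bounds their total variation by $C\alpha^4$, so $\|\zeta\|_2\le C\alpha^2$. We have
\[
\frac{p'}p=-\frac{\E[\eps\mid Z]}{\sigma^2},\qquad
\frac{p''}p=\frac{\E[\eps^2-\sigma^2\mid Z]}{\sigma^4},\qquad
(\sqrt p)''=\sqrt p\,\Big(\frac{p''}{2p}-\frac{(p')^2}{4p^2}\Big).
\]
Jensen's inequality gives $\|(\sqrt p)''\|_2\le C/\sigma^2$, and the same bound holds for $p_0$. Hence
\[
\|\zeta'\|_2^2\le\|\zeta\|_2\|\zeta''\|_2\le C\alpha^2/\sigma^2 .
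\]
The first identity, applied to the Gaussian component $G$ of $p_0$, gives $\|(\sqrt{p_0})'\|_2\le1/(2\Sigma)$. Thus $\|(\sqrt p)'\|_2\le C\alpha/s$, and so $\|\sqrt p-\sqrt p(\cdot-h)\|_2\le C\alpha h/s$.
\end{proof}

\end{document}
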